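\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\bd}{B_d}
\newcommand{\spd}{\partial B_d}
\newcommand{\bbd}{\overline B_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\za}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\dbar}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Reverse Carleson measures]{Reverse Carleson measures for Triebel--Lizorkin, Besov and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality $\|f\|_X\le C\|f\|_{L^t(\mu)}$, where $\mu$ is a finite measure on the closed unit ball of $\mathbb C^d$ and $X$ is a holomorphic Triebel--Lizorkin space $HF^{p,q}_s$ or Besov space $HB^{p,q}_s$. For all $d,p,q,t$ and all $s\ge\min\{0,d/p-d/t\}$ we describe these measures by their boundary densities. No such description is possible for smaller $s$. Together with a sharp theorem on radial variation in the ball algebra, this solves the three problems posed by Doubtsov, Tselishchev and Vasilyev. For smaller $s$ we give criteria in terms of the Christoffel function of $\mu$. In particular, we characterize the reverse Carleson measures for the Bergman spaces $A^p_\alpha(\D)$, $p>1$, by a one-point test, without assuming the direct Carleson condition. The test fails for every $p\le1$.
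\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reverse Carleson measures in the disc and in the ball}

Let $\bd$ be the unit ball of $\mathbb C^d$, $d\ge1$, and let $\D=B_1$. We write $\si$ for the normalized surface measure on $\spd$, $A(\bd)$ for the ball algebra, and $M_+(\bbd)$ for the set of finite positive Borel measures on the closed ball. Given a space $X$ of holomorphic functions and $0<t<\infty$, we call $\mu\in M_+(\bbd)$ a \emph{$t$-reverse Carleson measure} for $X$ if
\begin{equation}\label{RC}
\|f\|_X\le C\|f\|_{L^t(\mu)},\qquad f\in A(\bd).
\end{equation}
For the spaces considered below, Fatou's lemma shows that it makes no difference whether \eqref{RC} is required on $A(\bd)$, on $X\cap C(\bbd)$, or on polynomials. The density of the absolutely continuous part of $\mu|_{\spd}$ with respect to $\si$ is always denoted by $\beta$.

Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} proved that for $X=H^p(\D)$ and $t=p>1$, inequality \eqref{RC} is equivalent to $1/\beta\in L^\infty$. See \cite{D24} for the ball. Doubtsov, Tselishchev and Vasilyev \cite{DTV} treated all pairs $(p,t)$ in the disc: for $t>p$ the condition is $1/\beta\in L^{p/(t-p)}$, and for $t<p$ there are no such measures. Very recently Doubtsov \cite{D26} extended this to $H^p(\bd)$.

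The paper \cite{DTV} also deals with the Triebel--Lizorkin spaces $HF_s^{p,q}$ and the Besov spaces $HB_s^{p,q}$, for $s\ge0$ and $t=p$. Besov spaces are considered there only in the disc. Three problems are left open.
\begin{itemize}
\item Problem 8.1: is it true that $HB_0^{p,q}(\D)$ has no $p$-reverse Carleson measures when $p<1$ and $p<q<2$?
\item Problem 8.2: what are the $t$-reverse Carleson measures for $HF_0^{p,q}(\D)$ and $HB_0^{p,q}(\D)$ when $t\ne p$?
\item Problem 8.3: given $1<q<2$, is there a function in $H^\infty(\bd)$ whose radial $q$-variation is infinite almost everywhere? The corresponding spaces $HF_0^{p,q}(\bd)$, $d\ge 2$, are not covered in \cite{DTV}.
\end{itemize}

The spaces with $s<0$ include the weighted Bergman spaces, for which the subject was initiated by Luecking \cite{L85}. The criteria of Luecking \cite{L85,L00} and Ortega-Cerd\`a \cite{OC} concern measures that also satisfy the direct Carleson condition; see the survey \cite{FHR}. Nakazi and Yamada \cite{NY} studied inequalities between two measures under assumptions of $(A_2)$ type, and used the norms of point evaluations for this purpose.

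\subsection{New results and organization of the paper}

Put
\[
s_*=\min\{0,\ d/p-d/t\}.
\]
In Section~\ref{s_main} we prove our main result, Theorem~\ref{t_main}. It describes the $t$-reverse Carleson measures for both scales, in every dimension, for all $p,q,t$ and all $s\ge s_*$. This settles Problems 8.1 and 8.2, in the ball as well as in the disc. The theorem also shows that $s\ge s_*$ is exactly the range in which the answer depends only on $\mu|_{\spd}$.

In Section~\ref{s_var} we solve Problem 8.3. A generic function of the ball algebra has the required property, and $x^q$ may be replaced by any gauge which is not $O(x^2)$ at the origin.

Section~\ref{s_neg} concerns arbitrary $s<0$. There the role of $\beta$ passes to the Christoffel function of $\mu$. We obtain an exact criterion when $t<p$ (with $q\ge t$ for Besov spaces), and for $HB_s^{p,\infty}$ with any $t$. In the remaining cases the criterion is exact up to an arbitrarily small loss of smoothness.

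In Section~\ref{s_berg} we remove this loss in the classical case of the Bergman spaces $A^p_\alpha(\D)$ with $t=p>1$. Nothing is assumed about $\mu\in M_+(\overline\D)$. For $p=2$ the result says that it suffices to test \eqref{RC} on the reproducing kernels generated by $\mu$ itself. Section~\ref{s_rem} states what remains open.

\subsection*{Notations}
We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the fixed parameters and on $\mu$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $a\in\bd$ put
\[
k_a(z)=\frac{1-|a|^2}{1-\langle z,a\rangle}.
\]
Then $k_a(a)=1$, $|k_a|\le2$ and $\Re k_a\ge|k_a|^2/2>0$ on $\bbd$. In particular, all real powers of $k_a$ belong to $A(\bd)$. If $P(z,\za)=(1-|z|^2)^d|1-\langle z,\za\rangle|^{-2d}$ is the invariant Poisson kernel, then
\begin{equation}\label{poisson}
\frac{|k_{r\za}(z)|^{2d}}{(1-r^2)^d}=\Big(\frac{1-r^2}{1-r^2|z|^2}\Big)^dP(rz,\za),\qquad z\in\bbd,\ \za\in\spd,\ 0\le r<1.
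\end{equation}
Basic facts about the ball can be found in \cite{R80}.

\section{Triebel--Lizorkin and Besov spaces}\label{s_main}

\subsection{Main definitions and formulation of the result}

Let $D=I+\sum_jz_j\partial_j$. For $s\in\mathbb R$ let $m$ be the least nonnegative integer greater than $s$, and consider the function
\[
(r,\za)\mapsto(1-r)^{m-s}D^mf(r\za).
\]
The quasinorm of $f$ in $HF_s^{p,q}$ is obtained by taking first the $L^q(\frac{dr}{1-r})$-norm of this function over $[0,1)$ and then the $L^p(\si)$-norm. The opposite order gives the quasinorm in $HB_s^{p,q}$. Here $0<p,q\le\infty$, with $p<\infty$ for $HF$. Larger values of $m$ give equivalent quasinorms.

Let $X$ and $Y$ each stand for $HF$ or $HB$. We use the following standard facts (see \cite{AB,OF}):
\begin{gather}
X_s^{p,q_1}\subset X_s^{p,q_2}\subset HB_s^{p,\infty}\subset Y_{s'}^{p,q}\qquad(q_1\le q_2,\ s'<s),\label{emb}\\
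H^p=HF_0^{p,2},\qquad HF_0^{p,q}\subset HB_0^{p,q}\ \text{ if } p\le q\qquad(p<\infty),\label{LP}\\
|f(z)|\lesssim(1-|z|)^{s-d/p}\|f\|_{HB_s^{p,\infty}}\qquad(s<0).\label{growth}
\end{gather}

\begin{theorem}\label{t_main}
Let $d\ge1$, $0<t<\infty$, and let $X_s^{p,q}$ be one of the above spaces.
\begin{enumerate}
\item[(i)] If $s>s_*$, then $X_s^{p,q}$ has no $t$-reverse Carleson measures.
\item[(ii)] If $s=s_*$, then such measures exist precisely for the following values of $q$:
\[
\begin{array}{c|c|c}
 & X=HF & X=HB\\ \hline
t\ge p & q\ge2 & q\ge\max\{p,2\}\\
t<p & \text{all } q & q\ge t
\end{array}
\]
For these values, $\mu\in M_+(\bbd)$ is a $t$-reverse Carleson measure if and only if
\begin{equation}\label{beta}
1/\beta\in L^{p/(t-p)}(\si)\ \text{ when }t>p,\qquad 1/\beta\in L^\infty(\si)\ \text{ when }t\le p.
\end{equation}
\item[(iii)] If $s<s_*$, then $X_s^{p,q}$ has a $t$-reverse Carleson measure with $\mu(\spd)=0$.
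\end{enumerate}
\end{theorem}

The measure in (iii) has the same boundary part as the zero measure. Hence for $s<s_*$ there is no criterion in terms of $\mu|_{\spd}$. Part (i) covers the Bloch space $HB_0^{\infty,\infty}$ of the ball, and therefore also $\mathrm{BMOA}$ and $H^\infty$.

\subsection{Test functions}

Ryll and Wojtaszczyk \cite{RW} constructed holomorphic homogeneous polynomials $W_n$ of each degree $n\ge1$ such that $|W_n|\le1$ on $\spd$ and $\inf_n\|W_n\|_{L^2(\si)}>0$. Consequently, there is $c_0=c_0(d)\in(0,1)$ such that a Haar distributed unitary matrix $U$ satisfies
\begin{equation}\label{RW}
\mathbb E\,W_n(U\za)=0,\qquad\mathbb P\{|W_n(U\za)|\ge c_0\}\ge c_0,\qquad\za\in\spd.
\end{equation}
It is well known that the product of $W_n$ and a continuous function is almost holomorphic for large $n$. This is the key step in \cite{D26}; see also \cite{R86}. We need a version which controls the derivative as well. Put $\omega_n(r)=(1-r)nr^n\le1$.

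\begin{lem}\label{l_appr}
Let $\Psi\subset C(\spd)$ be compact and let $\eta>0$. If $n$ is large enough, then for every $\psi\in\Psi$ and every unitary $U$ there is a holomorphic polynomial $g$ such that, with $W=W_n\circ U$,
\[
|g(r\za)-r^n\psi(\za)W(\za)|+|(1-r)Dg(r\za)-\omega_n(r)\psi(\za)W(\za)|\le\eta
\]
for all $0\le r\le1$ and $\za\in\spd$.
\end{lem}

\begin{proof}
By compactness, the Stone--Weierstrass theorem and linearity, it suffices to consider a single function $\psi=\za^\alpha\bar\za^\gamma$. If $\za\in\spd$, $v\perp\za$ and $|v|\le1$, then $|W(\za+xv)|\le(1+|x|^2)^{n/2}$ for $x\in\mathbb C$. Cauchy's estimate on the circle $|x|=n^{-1/2}$ gives $|\partial_vW(\za)|\le\sqrt{en}$. Write the $j$th basis vector as $\bar\za_j\za+v$ and use Euler's identity. We get
\[
|n^{-1}\partial_jW(\za)-\bar\za_jW(\za)|\le\sqrt{e/n}.
\]
This applies to every homogeneous polynomial of degree $n$ bounded by $1$, so it can be iterated. Thus $g=n^{-|\gamma|}z^\alpha\partial^\gamma W$ equals $\psi W+O(n^{-1/2})$ on $\spd$. The polynomial $g$ is homogeneous of degree $n+k$, where $k=|\alpha|-|\gamma|$. It remains to note that $r^{n+k}-r^n$ and $(1-r)(n+k+1)r^{n+k}-\omega_n(r)$ tend to zero uniformly on $[0,1]$.
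\end{proof}

For $n\ge2$ let $I_n=[1-\frac1n,1-\frac1{2n}]$. Then $\int_{I_n}\frac{dr}{1-r}=\log2$ and $\omega_n\ge1/8$ on $I_n$. Also, $\omega_n(1)=0$ and $\omega_n\to0$ locally uniformly on $[0,1)$. This allows us to add the polynomials of Lemma~\ref{l_appr}.

Namely, fix $N$ and $\eta>0$. For $1\le k\le N$ let $\psi_k\in C(\spd)$, $|\psi_k|\le1$, and $V_k=W_{n_k}\circ U_k$. Suppose that each $n_k$ is large enough in terms of $N,\eta,n_1,\dots,n_{k-1}$ and a compact set containing $\psi_k$. Then the intervals $I_{n_k}$ are disjoint and $\sum_{j\ne k}\omega_{n_j}\le\eta/2$ on $I_{n_k}$. Applying the lemma with $\eta/(2N)$ and summing, we obtain a polynomial $f$ such that, for all $\za\in\spd$,
\begin{equation}\label{sum}
\begin{gathered}
\Big|f(\za)-\sum_{k=1}^N\psi_k(\za)V_k(\za)\Big|\le\eta,\\
(1-r)|Df(r\za)|\ge\tfrac18|\psi_k(\za)V_k(\za)|-\eta,\qquad r\in I_{n_k}.
\end{gathered}
\end{equation}

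\begin{lem}\label{l_mart}
There is $c=c(d)>0$ with the following property. Let $\tau$ be a Borel probability measure on $\spd$, let $N\in\mathbb N$ and $\eps,\rho\in(0,1)$. Then there are a holomorphic polynomial $f$ with $|f|\le2$ on $\bbd$, disjoint intervals $I_{n_1},\dots,I_{n_N}\subset(\rho,1)$, and a set $E\subset\spd$ with
\[
\tau(E)\ge1-4N\eps^2-(cN)^{-1},
\]
such that each point of $E$ belongs to at least $cN$ of the sets
\[
E_k=\{\za\in\spd:\ (1-r)|Df(r\za)|\ge c\eps\ \text{ for all }r\in I_{n_k}\}.
\]
\end{lem}

\begin{proof}
Put $c=c_0/32$ and $\eta=c\eps$. Take independent Haar distributed unitaries $U_1,\dots,U_N$ and define functions on $\spd$ by
\[
M_0=0,\qquad\psi_k=\eps(1-|M_{k-1}|),\qquad M_k=M_{k-1}+\psi_kV_k.
\]
Once $n_1,\dots,n_{k-1}$ are fixed, $\psi_k$ depends continuously on $U_1,\dots,U_{k-1}$, so it ranges over a compact subset of $C(\spd)$. We can therefore choose nonrandom degrees $n_k$ such that $I_{n_k}\subset(\rho,1)$ and every realization admits a polynomial $f$ satisfying \eqref{sum}. By induction $|M_k|\le1$, so $|f|\le2$.

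Fix $\za$. By \eqref{RW}, $M_k(\za)$ is a martingale, and its increments are bounded by $\eps$. Doob's inequality gives $\mathbb P\{\max_k|M_k(\za)|>1/2\}\le4N\eps^2$. The events $|V_k(\za)|\ge c_0$ are independent. By Chebyshev's inequality, the probability that fewer than $c_0N/2$ of them occur is at most $4/(c_0N)$. Hence, with probability at least $1-4N\eps^2-(cN)^{-1}$,
\[
|\psi_k(\za)V_k(\za)|\ge c_0\eps/2\quad\text{for at least $cN$ values of }k.
\]
By Fubini's theorem, there is a realization for which this holds on a set $E$ of the required measure. Now apply \eqref{sum}.
\end{proof}

\subsection{The case $t\ge p$, $s=0$}

We first show that outside the table there are uniformly bounded polynomials with arbitrarily large quasinorms. This rules out \eqref{RC}.

Let $q<2$. Apply Lemma~\ref{l_mart} with $\tau=\si$ and $\eps=1/(4\sqrt N)$. For large $N$ we have $\si(E)\ge1/2$, whence
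\[
\|f\|_{HF_0^{p,q}}\gtrsim\eps N^{1/q}\asymp N^{1/q-1/2}.
\]
Since $\sum_k\si(E_k)\ge cN/2$, at least $cN/4$ of the sets $E_k$ have measure at least $c/4$. So the same lower bound holds in $HB_0^{p,q}$.

Let $q<p$. Take continuous functions $0\le\psi_k\le1$, $k\le N$, with disjoint supports and $\int\psi_k^p\,d\si\ge1/(2N)$. By \eqref{RW} and Fubini's theorem, $U_k$ can be chosen so that $\|\psi_kV_k\|_{L^p(\si)}\gtrsim N^{-1/p}$. For small $\eta$, \eqref{sum} gives $|f|\le2$ and $\|f\|_{HB_0^{p,q}}\gtrsim N^{1/q-1/p}$. (In the disc, for $p,q\ge1$, Blaschke products with large Besov norms are given in \cite{BHKZ}.)

Now let $q$ be as in the table. Then $H^p\subset X_0^{p,q}$ by \eqref{emb} and \eqref{LP}, so \eqref{beta} implies \eqref{RC} by H\"older's inequality.

Conversely, assume \eqref{RC}. As in \cite{DTV,D26}, we pass to continuous functions. Given $\psi\in C(\spd)$, choose $U_n$ with $\|\psi\cdot(W_n\circ U_n)\|_{L^p(\si)}\gtrsim\|\psi\|_{L^p(\si)}$. Let $g_n$ be given by Lemma~\ref{l_appr}, with errors tending to zero. Taking $r=1-1/n$, we see that
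\[
\|\psi\|_{L^p(\si)}\lesssim\liminf_n\|g_n\|_{HB_0^{p,\infty}}\lesssim\liminf_n\|g_n\|_{L^t(\mu)}\le\|\psi\|_{L^t(\mu|_{\spd})}.
\]
The last step uses $|g_n(r\za)|\le r^n|\psi(\za)|+o(1)$ and dominated convergence. The resulting inequality extends to bounded Borel functions. Redefining $\psi$ to be zero on a $\si$-null set which carries the singular part of $\mu|_{\spd}$, we obtain
\[
\int|\psi|^p\,d\si\lesssim\Big(\int|\psi|^t\beta\,d\si\Big)^{p/t}.
\]
If $t=p$, this means that $\beta\gtrsim1$ a.e. If $t>p$, take $\psi=\min\{M,\beta^{-1/(t-p)}\}$. Then $\psi^t\beta\le\psi^p$, so $\int\psi^p\,d\si\lesssim1$. Letting $M\to\infty$ gives \eqref{beta}.

\subsection{The case $t<p$, $s=s_*$}

Here and in the next subsection we use Theorem~\ref{t_neg}, whose proof does not depend on Theorem~\ref{t_main}. For $q$ as in the table, it says that \eqref{RC} is equivalent to
\begin{equation}\label{point}
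(1-|a|^2)^d|f(a)|^t\lesssim\int|f|^t\,d\mu,\qquad a\in\bd,\ f\in A(\bd).
\end{equation}
If $\beta\gtrsim1$, this is the usual growth estimate in $H^t$.

For the converse we argue as in \cite{HMNO}. Substitute $a=r\za$ and $f=k_a^{2d/t}$ in \eqref{point}, and integrate against $\psi(\za)\,d\si(\za)$, where $\psi\ge0$ is continuous. By \eqref{poisson},
\[
\int\psi\,d\si\lesssim\int_{\bbd}\Big(\frac{1-r^2}{1-r^2|z|^2}\Big)^dP[\psi](rz)\,d\mu(z)\xrightarrow[r\to1]{}\int_{\spd}\psi\,d\mu.
\]
Thus $\beta\gtrsim1$ a.e.

It remains to exclude $X=HB$ with $q<t$. Apply \eqref{RC} to $f\circ U$, raise to the power $t$ and average over the unitary group. Since integral means increase with the radius, we get $\|f\|_{HB_{s_*}^{p,q}}\lesssim\|f\|_{H^t}$. Fix distinct points $\za_1,\dots,\za_N\in\spd$ and put
\[
f=\sum_{j=1}^N(1-|a_j|^2)^{-d/t}k_{a_j}^{2d/t},\qquad a_j=(1-\delta_j)\za_j,\quad\delta_j=4^{-j}\delta.
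\]
The $j$th term has norm $1$ in $H^t$. As $\delta\to0$, it tends to zero uniformly outside any neighborhood of $\za_j$. So for small $\delta$ we have $\|f\|_{H^t}\lesssim N^{1/t}$, and $|f(r\za)|\gtrsim\delta_j^{-d/t}$ whenever $\delta_j\le1-r\le2\delta_j$ and $|1-\langle\za,\za_j\rangle|\le\delta_j$. The last condition defines a set of measure $\asymp\delta_j^d$. Hence $\|f\|_{HB_{s_*}^{p,q}}\gtrsim N^{1/q}$, a contradiction for large $N$. Part (ii) is proved.

\subsection{The case $s\ne s_*$}

If $s>s_*$, then $X_s^{p,q}\subset HB_{s_*}^{p,q_0}$ with $q_0=\min\{1,t/2\}$. So (i) follows from (ii).

If $s<s_*$, choose $\eta>0$ with $s<s_*-\eta/t$, and let $\mu$ have density $(1-|z|)^{\eta-1}$ with respect to volume. By subharmonicity, $(1-|a|)^{d+\eta}|f(a)|^t\lesssim\int|f|^t\,d\mu$. Theorem~\ref{t_neg} shows that $\mu$ is a $t$-reverse Carleson measure for $HB_{s_*-\eta/t}^{p,\infty}$, and this space embeds in $X_s^{p,q}$. \qed

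\section{Radial variation in the ball algebra}\label{s_var}

Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\Phi(0)=0$. Put
\[
V_\Phi(F;\za)=\int_0^1\Phi\big((1-r)|DF(r\za)|\big)\frac{dr}{1-r}.
\]
For $\Phi(x)=x^q$ this is the integral in \cite[Problem 8.3]{DTV}. Bounded functions for which it diverges a.e.\ were constructed by Rudin \cite{R55,R86} for $q=1$, and in \cite{DTV} for $d=1$ and $1<q<2$.

\begin{theorem}\label{t_var}
Suppose that $\limsup_{x\to0}\Phi(x)/x^2=\infty$, and let $\tau$ be a Borel probability measure on $\spd$. Then the functions $F$ such that $V_\Phi(F;\za)=\infty$ for $\tau$-a.e.\ $\za$ form a dense $G_\delta$ subset of $A(\bd)$. If the upper limit is finite, then $V_\Phi(F;\za)<\infty$ $\si$-a.e.\ for every $F\in H^\infty(\bd)$.
\end{theorem}

\begin{proof}
The set in question is the intersection of the sets
\[
\mathcal G_M=\big\{F\in A(\bd):\ \tau\{\za:V_\Phi(F;\za)>M\}>1-1/M\big\},\qquad M\in\mathbb N.
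\]
Two applications of Fatou's lemma show that $\mathcal G_M$ is open. By Baire's theorem, it suffices to show that it is dense.

Fix a polynomial $g$ and $\theta>0$. For small $\eps$, apply Lemma~\ref{l_mart} with $N=\lfloor(8M\eps^2)^{-1}\rfloor$ and with $\rho$ such that $(1-r)|Dg(r\za)|\le c\theta\eps/2$ for $r>\rho$. Then $\tau(E)>1-1/M$ and
\[
V_\Phi(g+\theta f;\za)\ge cN\,\Phi(c\theta\eps/2)\log2,\qquad\za\in E.
\]
The right-hand side exceeds $M$ for suitable arbitrarily small $\eps$. Thus $\mathcal G_M$ contains a function within distance $2\theta$ of $g$.

If $F\in H^\infty$, then $(1-r)|DF(r\za)|$ is bounded. When the upper limit is finite, $V_\Phi(F;\za)$ is therefore at most a constant times $\int_0^1|DF(r\za)|^2(1-r)\,dr$. This is finite a.e.\ by \eqref{LP}.
\end{proof}

Taking $\tau=\si$ and $\Phi(x)=x^2\log(e+1/x)$, we obtain one function in $A(\bd)$ which solves Problem 8.3 for all $q<2$ simultaneously.

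\section{Negative smoothness}\label{s_neg}

\subsection{Main definitions and formulation of the result}

The \emph{Christoffel function} of $\mu$ is
\[
\lambda_t(\mu,a)=\inf\Big\{\int|f|^t\,d\mu:\ f\in A(\bd),\ f(a)=1\Big\},\qquad a\in\bd.
\]
It is upper semicontinuous, and $\lambda_t(\mu,a)|f(a)|^t\le\int|f|^t\,d\mu$ for all $f\in A(\bd)$. Define $w:\bd\to(0,\infty]$ and $u\in(0,\infty]$ by
\[
w(a)=\Big(\frac{(1-|a|^2)^d}{\lambda_t(\mu,a)}\Big)^{1/t},\qquad\frac1u=\max\Big\{0,\ \frac1p-\frac1t\Big\}.
\]
Condition \eqref{beta} says that $\beta^{-1/t}\in L^u(\si)$, and $w$ is the substitute for $\beta^{-1/t}$. For example, if $d=1$ and $\mu$ is carried by the circle, then $w=\exp P[\log\beta^{-1/t}]$ by Szeg\H o's theorem.

\begin{theorem}\label{t_neg}
Let $s<0$, $0<t<\infty$, $0<p\le\infty$ and $\mu\in M_+(\bbd)$. Then $\mu$ is a $t$-reverse Carleson measure for $HB_s^{p,\infty}$ if and only if
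\begin{equation}\label{star}
\|w(r\,\cdot)\|_{L^u(\si)}\le C(1-r)^{s-s_*},\qquad0\le r<1.
\end{equation}
If $t<p$, the same condition describes the $t$-reverse Carleson measures for $HB_s^{p,q}$ with $q\ge t$, and for $HF_s^{p,q}$ with any $q$.
\end{theorem}

By \eqref{emb}, condition \eqref{star} is thus always necessary for $X_s^{p,q}$, and it is sufficient for every $X_{s'}^{p,q}$ with $s'<s$. When $t\le p$ it reads
\begin{equation}\label{star2}
\lambda_t(\mu,a)\gtrsim(1-|a|)^{t(d/p-s)},\qquad a\in\bd,
\end{equation}
and its necessity follows at once from \eqref{growth}.

\subsection{Two elementary estimates}

Given $r=1-\delta\in[0,1)$, cover $\spd$ with bounded overlap by finitely many sets $Q_j=\{\za:|1-\langle\za,\za_j\rangle|\le\delta\}$. We have $\si(Q_j)\asymp\delta^d$. For any choice of points $z_j\in\{r\za:\za\in Q_j\}$,
\begin{equation}\label{net}
\sum_j|k_{z_j}(z)|^{d+1}\lesssim\delta^{-d}\int|k_{r\za}(z)|^{d+1}d\si(\za)\lesssim1,\qquad z\in\bbd,
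\end{equation}
by \cite[Proposition 1.4.10]{R80}. Next, for every finite sequence with $0\le y_n\le M$ and every $\eps>0$, comparison with $\int_0^\infty e^{-\eps x}dx$ gives
\begin{equation}\label{jones}
\sum_ny_n\exp\Big(-\eps\sum_{n'>n}y_{n'}\Big)\le\frac{e^{\eps M}}\eps.
\end{equation}
The use of exponential factors together with \eqref{jones} is an idea of Jones \cite{J}; see \cite{Be} for the ball.

\subsection{The case $t\ge p$}

Let $f\in A(\bd)$ and $a=r\za$. Testing $\lambda_t(\mu,a)$ on $fk_a^{2d/t}$ gives
\[
|f(a)/w(a)|^t\le(1-r^2)^{-d}\int|f|^t|k_a|^{2d}\,d\mu.
\]
By \eqref{poisson}, $\|(f/w)(r\,\cdot)\|_{L^t(\si)}\le\|f\|_{L^t(\mu)}$. So \eqref{star} is sufficient by H\"older's inequality.

To prove necessity for $t>p$ we use random signs, following Luecking \cite{L93}. Fix $r=1-\delta$, and let $y_j=\sup_{\za\in Q_j}\lambda_t(\mu,r\za)^{-1/t}$. These numbers are finite by \eqref{growth}. Choose $z_j$ as in \eqref{net} and $h_j\in A(\bd)$ with $\|h_j\|_{L^t(\mu)}\le1$ and $|h_j(z_j)|\ge y_j/2$. For $x_j\ge0$ put
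\[
f=\sum_j\pm x_jh_jk_{z_j}^{d+1}.
\]
By \eqref{net}, $|f|^t\lesssim\sum x_j^t|h_j|^t$, so $\|f\|_{L^t(\mu)}\lesssim\|x\|_{\ell^t}$. The submean value inequality on Bergman balls of a fixed small radius about the points $z_j$ yields
\[
\delta^d\sum_j|f(z_j)|^p\lesssim\int|f((1-\delta/2)\za)|^pd\si(\za)\lesssim\delta^{sp}\|x\|_{\ell^t}^p.
\]
The average of $|f(z_j)|^p$ over the signs is at least $\frac12|x_jh_j(z_j)|^p$. Hence $\|xy\|_{\ell^p}\lesssim\delta^{s-d/p}\|x\|_{\ell^t}$ for all $x$, that is, $\|y\|_{\ell^u}\lesssim\delta^{s-d/p}$. Therefore
\[
\|w(r\,\cdot)\|_{L^u(\si)}\lesssim\delta^{d/t+d/u}\|y\|_{\ell^u}\lesssim\delta^s.
\]

\subsection{The case $t<p$}

Assume \eqref{star2} and let $f\in A(\bd)$. For $n\ge0$ take the covering $\{Q_j\}$ corresponding to $r=1-2^{-n}$. Let $z_{n,j}$ be a point where $|f|$ attains its maximum on $\{r\za:\za\in Q_j\}$, and put
\[
x_{n,j}=2^{-nt(d/p-s)}|f(z_{n,j})|^t\lesssim\lambda_t(\mu,z_{n,j})|f(z_{n,j})|^t.
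\]
Number the points so that $x_{n,1}\ge x_{n,2}\ge\dots$. Terms with $j$ larger than the number of points are understood to be zero. We claim that
\begin{equation}\label{claim}
\sum_{n\ge0}\sum_{j\le2^l}x_{n,j}\lesssim(l+1)\int|f|^t\,d\mu,\qquad l=0,1,\dots
\end{equation}

Let $n$ and $n'$ run over a finite subset of one residue class modulo $l+1$, and put
\[
H_n=\sum_{n'>n}\sum_{j\le2^l}k_{z_{n',j}},\qquad y_n=\sum_{j\le2^l}|k_{z_{n,j}}|^{d+1}.
\]
Since $|k_a(z)|\le2(1-|a|)/(1-|z|)$, we have
\[
|H_n(z_{n,j})|\le2^{l+1}\sum_{i\ge1}2^{-i(l+1)}\le2.
\]
Moreover, $\Re H_n\ge2^{-d}\sum_{n'>n}y_{n'}$, and $y_n\lesssim1$ by \eqref{net}. Test $\lambda_t(\mu,z_{n,j})$ on the function $fk_{z_{n,j}}^{(d+1)/t}e^{-H_n}$. By \eqref{jones},
\[
\sum_n\sum_{j\le2^l}x_{n,j}\lesssim\int|f|^t\sum_ny_ne^{-t\Re H_n}\,d\mu\lesssim\int|f|^t\,d\mu.
\]
Adding over the $l+1$ residue classes proves \eqref{claim}.

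By monotonicity in $j$, \eqref{claim} gives $\sum_nx_{n,2^l}\lesssim(l+1)2^{-l}\|f\|_{L^t(\mu)}^t$. The integral means of $f$ increase with the radius, so
\[
\|f\|_{HB_s^{p,t}}^t\lesssim\sum_n\|(x_{n,j})_j\|_{\ell^{p/t}}\le\sum_{n,l}2^{lt/p}x_{n,2^l}\lesssim\|f\|_{L^t(\mu)}^t\sum_l(l+1)2^{-l(1-t/p)}.
\]
The series converges. This proves the theorem for $HB_s^{p,q}$ with $q\ge t$.

For Triebel--Lizorkin spaces, choose $p_1\in(t,p)$ so close to $p$ that $s_1=s-d/p+d/p_1$ is negative. Condition \eqref{star2} is the same for $(p_1,s_1)$ as for $(p,s)$. So \eqref{RC} holds for $HB_{s_1}^{p_1,p_1}=HF_{s_1}^{p_1,p_1}\subset HF_{s_1}^{p_1,\infty}$.

We finish with the usual proof of the embedding $HF_{s_1}^{p_1,\infty}\subset HF_s^{p,q}$. Suppose that $f^*(\za)=\sup_r(1-r)^{-s_1}|f(r\za)|$ has norm $1$ in $L^{p_1}(\si)$. By \eqref{growth},
\[
(1-r)^{-s}|f(r\za)|\lesssim\min\big\{(1-r)^{d/p_1-d/p}f^*(\za),\ (1-r)^{-d/p}\big\}.
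\]
The $L^q(\frac{dr}{1-r})$-norm of the right-hand side is $\lesssim f^*(\za)^{p_1/p}$. Hence $\|f\|_{HF_s^{p,q}}\lesssim1$. \qed

\section{Bergman spaces in the unit disc}\label{s_berg}

\subsection{Formulation of the result}

In this section $d=1$ and $t=p$. Put $\delta(z)=1-|z|^2$ and $d\nu=\delta^\alpha\,dA$, where $\alpha>-1$ and $dA$ is area measure. The Bergman space $A^p_\alpha$ consists of the holomorphic functions in $L^p(\nu)$. It coincides with $HB_s^{p,p}$ for $s=-(1+\alpha)/p$.

\begin{theorem}\label{t_berg}
Let $1<p<\infty$, $\alpha>-1$ and $\mu\in M_+(\overline\D)$. Then conditions \textup{(i)} and \textup{(ii)} are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is a $p$-reverse Carleson measure for $A^p_\alpha$;
\item[(ii)] $\lambda_p(\mu+\nu,a)\le C\lambda_p(\mu,a)$ for some $C$ and all $a\in\D$.
\end{enumerate}
For every $0<p\le1$ and $\alpha>-1$, there is a measure which satisfies \textup{(ii)} but not \textup{(i)}.
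\end{theorem}

Condition (ii) asks for \eqref{RC} on just one nearly extremal function for each point. For $p=2$ these functions are explicit. Suppose that $\mu$ has infinite support, which is clearly necessary for (i). Let $P_k$ be its orthonormal polynomials, and let $K_n(z,a)=\sum_{k\le n}P_k(z)\overline{P_k(a)}$. The function $K_n(\cdot,a)/K_n(a,a)$ has squared norm $1/K_n(a,a)$ in $L^2(\mu)$, and this number tends to $\lambda_2(\mu,a)$. Hence, by the theorem, \emph{$\mu$ is a $2$-reverse Carleson measure for $A^2_\alpha$ if and only if}
\[
\int_\D|K_n(z,a)|^2\,d\nu(z)\le CK_n(a,a),\qquad a\in\D,\ n\ge0.
\]

The implication (i)$\Rightarrow$(ii) is obvious. In the next four subsections we assume (ii) and prove (i). We write $\lambda(a)=\lambda_p(\mu,a)$. Let $\varrho$ be the hyperbolic distance, with length element $2|dz|/\delta(z)$. Then
\begin{equation}\label{hyp}
|k_b(z)|\ge e^{-\varrho(z,b)},\qquad\int_\D e^{-2\varrho(z,b)}\frac{dA(z)}{\delta(z)^2}\lesssim1.
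\end{equation}

\subsection{Choice of points}

By (ii) and subharmonicity, $\lambda(a)\gtrsim\lambda_p(\nu,a)\gtrsim\delta(a)^{2+\alpha}$. So the positive function
\[
c(a)=\delta(a)^{2+\alpha}/\lambda(a)
\]
is bounded. Put $L=4p+2$, and call $b\in\D$ \emph{good} if $c(z)\le2c(b)e^{L\varrho(z,b)}$ for all $z\in\D$. Let $\{b_j\}$ be a maximal set of good points with mutual distances at least $1$. Write $c_j=c(b_j)$, $\delta_j=\delta(b_j)$ and $k_j=k_{b_j}$.

Given $a\in\D$, take a point $b$ at which $c(b)e^{-L\varrho(a,b)}$ is at least half of its supremum. Then $b$ is good by the triangle inequality, and $c(a)\le2c(b)e^{-L\varrho(a,b)}$. Some $b_j$ is within distance $1$ of $b$. Thus for each $a$ there is $j$ such that
\begin{equation}\label{dom}
c(a)\le4e^{2L}c_je^{-L\varrho(a,b_j)}.
\end{equation}

By (ii), there are $h_j\in A(\D)$ with
\begin{equation}\label{hj}
h_j(b_j)=1,\qquad\int|h_j|^p\,d(\mu+\nu)\lesssim\lambda(b_j)=\delta_j^{2+\alpha}/c_j.
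\end{equation}
As $b_j$ is good, $|h_j(z)|^p\lesssim\lambda(b_j)/\lambda(z)\lesssim1$ for $\varrho(z,b_j)\le1$. By Cauchy's estimate, we can fix $\kappa>0$, independent of $j$, such that $|h_j|\ge1/2$ on $\Delta_j=\{|z-b_j|\le\kappa\delta_j\}$. We take $\kappa$ so small that the doubled disc $2\Delta_j$ lies in $\{\varrho(z,b_j)<1/2\}$. These doubled discs are disjoint, and for holomorphic $g$,
\begin{equation}\label{submean}
\delta_j^{2+\alpha}\sup_{\Delta_j}|g|^p\lesssim\int_{2\Delta_j}|g|^p\,d\nu.
\end{equation}
From now on the indices $i,j$ run over a finite set $J$. The implied constants depend neither on $J$ nor on the parameter $\eps$ below.

\subsection{Cut-off functions}

\begin{lem}\label{l_cut}
There is $\eps_0>0$, independent of $J$, with the following property. For $0<\eps\le\eps_0$ there are smooth functions $\chi_j$ and $e_i$ on $\overline\D$ such that $e_i$ vanishes outside $\Delta_i$, $|e_i|\lesssim1$, and
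\begin{enumerate}
\item[(a)] $\dbar\chi_j=-\eps\chi_j\sum_ic_i\delta_i^{-1}e_i$;
\item[(b)] $e^{-4\varrho(z,b_j)}\lesssim|\chi_j(z)|\lesssim1$ in $\D$, and $\sup_{2\Delta_i}|\chi_j|\lesssim\inf_{2\Delta_i}|\chi_j|$;
\item[(c)] $\sum_jc_j|\chi_j|\lesssim1/\eps$ on $\overline\D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_i(z)=\delta_i^2|1-\bar b_iz|^{-3}$, so that $\big|\nabla|k_i|^2\big|\lesssim g_i$. A Euclidean disc of radius $R\ge h$ contains $\lesssim R/h$ points $b_i$ with $h/2<\delta_i\le h$. Since $|1-\bar b_iz|\asymp\delta_i+\delta(z)+|z-b_i|$, it follows that on $\overline\D$
\begin{equation}\label{layer}
\sum_{h/2<\delta_i\le h}|k_i(z)|^2\lesssim\frac h{h+\delta(z)},\qquad\sum_{h/2<\delta_i\le h}g_i(z)\lesssim\frac h{(h+\delta(z))^2}.
\end{equation}
In particular, $\delta(z)\sum_ig_i(z)\lesssim1$. Hence the function $V=\sum_ic_i|k_i|^2$ satisfies
\begin{equation}\label{lip}
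|V(z)-V(z')|\lesssim\varrho(z,z').
\end{equation}

Let $0\le\theta_i\le1$ be a smooth function equal to $0$ on $\frac12\Delta_i$ and to $1$ outside $\Delta_i$, with $|\nabla\theta_i|\lesssim1/\delta_i$. Put
\[
E_i(z)=\theta_i(z)\frac{z\delta_i^2}{(z-b_i)(1-\bar b_iz)}=\theta_i(z)|k_i(z)|^2\Big(1+\frac{b_i\delta(z)}{z-b_i}\Big).
\]
The first expression shows that $e_i=\delta_i\dbar E_i$ is bounded and vanishes outside $\Delta_i$. The second shows that $\big|E_i(z)-|k_i(z)|^2\big|\lesssim\delta(z)g_i(z)$. Indeed, $|z-b_i|\gtrsim|1-\bar b_iz|$ outside $\frac12\Delta_i$, and $\delta(z)g_i(z)\asymp1$ on $\Delta_i$. Therefore $E=\sum_ic_iE_i$ satisfies $|E-V|\lesssim1$. Define
\[
\chi_j=k_j^3\exp\big(-\eps(E-E(b_j))\big).
\]
Then (a) holds and $|\chi_j|\asymp|k_j|^3e^{-\eps(V-V(b_j))}$. For small $\eps$, the lower bound and the last assertion in (b) follow from \eqref{hyp} and \eqref{lip}.

Now fix $z\in\overline\D$ and put $R=2|1-\bar b_jz|$. Then $R\ge\max\{\delta_j,|z-b_j|\}$ and $R/\delta_j=2/|k_j(z)|$. By \eqref{layer},
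\[
\sum_{\delta_i\le R}|k_i(b_j)|^2\lesssim1+\log\frac R{\delta_j},\qquad\sum_{\delta_i>R}g_i\lesssim\frac1R\ \text{ on }\overline\D.
\]
By the second estimate, the terms of $V$ with $\delta_i>R$ contribute $O(1)$ to $V(z)-V(b_j)$. Consequently,
\[
V(z)-V(b_j)\ge\sum_{\delta_i\le\delta_j}c_i|k_i(z)|^2-C-C\log\frac2{|k_j(z)|}.
\]
If $C\eps\le1$, we obtain
\[
|\chi_j(z)|\lesssim|k_j(z)|^2\exp\Big(-\eps\sum_{\delta_i\le\delta_j}c_i|k_i(z)|^2\Big).
\]
This gives the upper bound in (b). To get (c), order the indices so that $\delta_j$ is nonincreasing and apply \eqref{jones} to $y_j=c_j|k_j(z)|^2$.
\end{proof}

\subsection{A $\dbar$-estimate in $L^p(\mu)$}

Consider the Banach space of families $\phi=(\phi_j)_{j\in J}$, where $\phi_j\in L^\infty(\Delta_j)$ is extended by zero, with the norm given by
\[
\|\phi\|^p=\sum_j\delta_j^{2+\alpha}\|\phi_j\|_\infty^p.
\]

\begin{lem}\label{l_dbar}
For every $\phi$ there is $v\in C(\overline\D)$ such that $\dbar v=\sum_jc_j\delta_j^{-1}\phi_j$ in $\D$, in the sense of distributions, and
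\[
\int|v|^p\,d\mu+\sup_{a\in\D}\lambda(a)|v(a)|^p\lesssim\|\phi\|^p.
\]
\end{lem}

\begin{proof}
For bounded compactly supported $g$ let $\mathcal Cg(z)=\frac1\pi\int\frac{g(\xi)}{z-\xi}\,dA(\xi)$. This function is continuous and $\dbar\,\mathcal Cg=g$. With $\chi_j$ from Lemma~\ref{l_cut}, put
\[
T\phi=\sum_jh_j\chi_j\,\mathcal C\Big[\frac{c_j\phi_j}{\delta_jh_j\chi_j}\Big].
\]
Since $|h_j\chi_j|\gtrsim1$ on $\Delta_j$, the $j$th Cauchy transform is $O(c_j\|\phi_j\|_\infty)$ everywhere. By H\"older's inequality, (b) and (c),
\begin{equation}\label{T}
|T\phi|^p\lesssim\eps^{1-p}\sum_jc_j\|\phi_j\|_\infty^p|h_j|^p\quad\text{on }\overline\D.
\end{equation}
By (a),
\[
\dbar T\phi=\sum_ic_i\delta_i^{-1}(\phi-S\phi)_i,\qquad\text{where }(S\phi)_i=\eps e_iT\phi.
\]
Combining \eqref{T}, \eqref{submean} and \eqref{hj}, we get
\[
\|S\phi\|^p\lesssim\eps\sum_jc_j\|\phi_j\|_\infty^p\int|h_j|^p\,d\nu\lesssim\eps\|\phi\|^p.
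\]
Fix $\eps$, independently of $J$, so that $\|S\|\le1/2$. Then $v=T(I-S)^{-1}\phi$ solves the equation. The required bound follows from \eqref{T}, \eqref{hj} and the inequality $\lambda(a)|h_j(a)|^p\le\int|h_j|^p\,d\mu$.
\end{proof}

\subsection{Proof of the implication (ii)$\Rightarrow$(i)}

The constant in Lemma~\ref{l_dbar} is now fixed. We use Lemma~\ref{l_cut} a second time, with a new parameter $\eps$. Let $f\in A(\D)$ and $j\in J$. By (a), $\dbar(f\chi_j)=\sum_ic_i\delta_i^{-1}\phi_i$ with $\phi_i=-\eps e_if\chi_j$. By (b) and \eqref{submean},
\[
\|\phi\|^p\lesssim\eps^p\int|f\chi_j|^p\,d\nu.
\]
Let $v$ be given by Lemma~\ref{l_dbar}. Then $f\chi_j-v\in A(\D)$, so $\lambda(a)|(f\chi_j-v)(a)|^p\le\int|f\chi_j-v|^p\,d\mu$. It follows that for all $a\in\D$,
\[
\lambda(a)|f(a)\chi_j(a)|^p\lesssim N_j:=\int|f\chi_j|^p\,d(\mu+\eps^p\nu).
\]

Let $\Omega_J$ be the set of points $a$ for which \eqref{dom} holds with some $j\in J$. Since $L=4p+2$, the lower bound in (b) gives
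\[
\delta(a)^{2+\alpha}|f(a)|^p=c(a)\lambda(a)|f(a)|^p\lesssim\sum_jc_je^{-2\varrho(a,b_j)}N_j,\qquad a\in\Omega_J.
\]
Integrate against $\delta^{-2}dA$ and use \eqref{hyp}. As $\sum_jc_j|\chi_j|^p\lesssim1/\eps$ by (b) and (c), we obtain
\[
\int_{\Omega_J}|f|^p\,d\nu\lesssim\sum_jc_jN_j\lesssim\frac1\eps\int|f|^p\,d\mu+\eps^{p-1}\int_\D|f|^p\,d\nu.
\]
As $J$ increases to the set of all indices, $\Omega_J$ increases to $\D$. Since $p>1$ and $f$ is bounded, the last term can be absorbed by the left-hand side when $\eps$ is small. This proves (i).

\subsection{The case $p\le1$}

Put $\gamma=(1+\alpha)/p$. We use Luecking's variant of the Horowitz product (see \cite{L96,DSS}):
\[
G(z)=\prod_{n\ge0}\frac{1-2^\gamma z^{2^n}}{1-2^{-\gamma}z^{2^n}}.
\]
Its zeros are simple and form a hyperbolically separated set $Z=\{z_j\}$. The $n$th factor contributes $2^n$ zeros, each with $\delta_j:=\delta(z_j)\asymp2^{-n}$. We have
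\begin{equation}\label{G}
|G(z)|\asymp\delta(z)^{-\gamma}\min\{1,\varrho(z,Z)\}.
\end{equation}
Indeed, let $\delta(z)\asymp2^{-m}$ and let $n_0$ be a large constant. The modulus of the $n$th factor is $2^\gamma(1+O(2^{n-m}))$ for $n<m-n_0$, and $1+O(|z|^{2^n})$ for $n>m+n_0$. The product of the remaining factors has modulus comparable to $\min\{1,\varrho(z,Z)\}$. From \eqref{G} we also get $|G'|\lesssim\delta^{-\gamma-1}$ and $|G'(z_j)|\asymp\delta_j^{-\gamma-1}$.

Let $\mu$ have mass $\delta_j^{2+\alpha}$ at each $z_j$. It is finite, and $\int|f|^pd\mu\lesssim\int|f|^pd\nu$ for holomorphic $f$, by subharmonicity.

\emph{Condition \textup{(i)} fails.} Put $G_r(z)=G(rz)$. By \eqref{G}, $\int|G_r|^pd\nu\to\infty$ as $r\to1$. On the other hand, $|G(rz_j)|\lesssim\min\{(1-r)\delta_j^{-\gamma-1},(1-r)^{-\gamma}\}$, so
\[
\int|G_r|^p\,d\mu\lesssim\sum_n\min\big\{2^n(1-r),\ (2^n(1-r))^{-\gamma}\big\}^p\lesssim1.
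\]

\emph{Condition \textup{(ii)} holds.} Let $f\in A(\D)$, and let $\langle\cdot\rangle_n$ denote the area average over $R_n=\{2^{-n-1}<1-|z|\le2^{-n}\}$. Put
\[
\Sigma(z)=\sum_j\frac{f(z_j)}{G'(z_j)}\,\frac{k_{z_j}(z)^{2/p}}{z-z_j}.
\]
The series converges because $\sum\delta_j^{1+\gamma}<\infty$, and $H=f/G-\Sigma$ is holomorphic in $\D$. We have $\langle|k_{z_j}|^2\rangle_n\lesssim\delta_j$. Treating the disc $|z-z_j|<\delta_j/4$ separately, we obtain $\langle|k_{z_j}|^2|z-z_j|^{-p}\rangle_n\lesssim\delta_j^{1-p}$. Since $p\le1$,
\[
\langle|\Sigma|^p\rangle_n\lesssim\sum_j|f(z_j)|^p\delta_j^{p\gamma+1}=\int|f|^p\,d\mu.
\]
By \eqref{G}, $\langle|f/G|^p\rangle_n\to0$. The averages $\langle|H|^p\rangle_n$ increase with $n$, so all of them are $\lesssim\int|f|^pd\mu$. Therefore
\[
\int_{R_n}|f|^p\,d\nu\lesssim\langle|f/G|^p\rangle_n\lesssim\int|f|^p\,d\mu\quad\text{for every }n.
\]
By subharmonicity, $\lambda_p(\mu,a)\gtrsim\delta(a)^{2+\alpha}$. Testing on a high power of $k_a$ gives $\lambda_p(\mu+\nu,a)\lesssim\lambda_p(\nu,a)\lesssim\delta(a)^{2+\alpha}$. This proves (ii) and completes the proof of Theorem~\ref{t_berg}. \qed

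\section{Concluding remarks and open problems}\label{s_rem}

For $s\ge s_*$, and in particular for all $s\ge0$, Theorem~\ref{t_main} is a complete and explicit answer. For $s<s_*$ our results fall short of this in two ways. First, the criteria involve the Christoffel function, which need not be easy to estimate for a given measure. Second, outside the cases listed in Theorems~\ref{t_neg} and~\ref{t_berg}, our necessary and sufficient conditions differ by an arbitrarily small amount of smoothness. The example in the last subsection shows that \eqref{star} is not always sufficient.

\begin{problem}
Does Theorem~\ref{t_berg} hold for the Bergman spaces of $\bd$, $d\ge2$? The cut-off functions of Lemma~\ref{l_cut} are specific to one variable.
\end{problem}

\begin{problem}
Find an exact criterion for an arbitrary $\mu\in M_+(\overline\D)$ to be a $t$-reverse Carleson measure for $A^p_\alpha$ when $t>p$ or $t=p\le1$.
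\end{problem}

\end{document}
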